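\documentclass[preprint,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Lower bounds on lepton-flavor violation in the flavor-dependent $U(1)_F$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent one-loop study of the flavor-dependent $U(1)_F$ model (FDM), with the singlet vacuum expectation value $v_\chi$ between 5 and 40 TeV, found that lepton-flavor-violating (LFV) decays can reach future sensitivities. In this work, we derive lower bounds on the LFV rates that hold over the whole parameter space of that study. An exact solution of its mass matrices shows that the $e$--$\mu$ and $d$--$s$ couplings of the $Z'$ boson are at least $0.134\,g_F$ and $0.42\,g_F$. They generate tree-level amplitudes for $\mu\to3e$ and $K^+\to\pi^+\mu^+e^-$ that scalar exchange cannot cancel. At leading order, one of these decays exceeds its present limit unless $v_\chi>44$ TeV, whatever the gauge coupling, the kinetic mixing, the Yukawa phases and the scalar potential are. The entire range of $v_\chi$ considered before is thus excluded, and the bound on $M_{Z'}/g_F$ rises from 6 TeV to 88 TeV. Outside a narrow window of nearly maximal $e$--$\mu$ mixing, $\mu\to3e$ is within the reach of Mu3e for all $v_\chi<430$ TeV.
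\end{abstract}

\maketitle

\section{Introduction\label{sec1}}

The standard model (SM) predicts no observable lepton flavor violation (LFV) among charged leptons, so searches for it are clean tests of any new interaction that distinguishes the generations. Table~\ref{tab1} collects the limits and sensitivities relevant here. A prediction at selected parameter points shows that a model \emph{can} give a signal. To learn what a null result means, one needs the smallest rate that the model allows.

The flavor-dependent $U(1)_F$ model (FDM) of Yang, Zhang and Feng~\cite{YZF1,YZF2} generates the light fermion masses through mixing with the third generation. Its tree-level decays $l_j\to3l_i$ were evaluated numerically in Ref.~\cite{YZF2}, for a singlet vacuum expectation value (VEV) $v_\chi$ of 5--40 TeV. Its neutrino sector was fitted in Ref.~\cite{YangLi}, and its collider signals were studied for $v_\chi$ of 4--8 TeV in Ref.~\cite{Cao}. Most recently, Peng {\it et al.}~\cite{Peng} computed the muon magnetic dipole moment (MDM), $l_j\to l_i\gamma$ and $l_j\to3l_i$ at one loop. They scanned $v_\chi$ over 5--40 TeV for the MDM, evaluated the LFV rates at $v_\chi=8.7$ TeV, and concluded that future experiments can reach them. To our knowledge, no lower bound valid for all flavor parameters has been given.

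In this work we obtain such a bound. For the charged-lepton and down-quark mass matrices of Refs.~\cite{YZF2,Peng}, and with equal VEVs of the two new doublets as assumed there, we show that at tree level
\begin{equation}
\max\left\{\frac{{\rm Br}(\mu\to3e)}{1.0\times10^{-12}},\;
\frac{{\rm Br}(K^+\to\pi^+\mu^+e^-)}{1.3\times10^{-11}}\right\}
\ge\left(\frac{44\;{\rm TeV}}{v_\chi}\right)^4
\label{main}
\end{equation}
for all values of the other parameters. The denominators are the present limits.

Several ingredients are well known. Rare muon and kaon decays have long been used to constrain horizontal gauge bosons~\cite{CahnHarari,LP}. Mixing angles of order $\sqrt{m_1/m_2}$ are characteristic of the Fritzsch texture~\cite{Fritzsch}, which has one more zero than the FDM. Lower limits on LFV have been derived from neutrino data in the type II see-saw model~\cite{CGR}. What we add is an exact and sharp bound on the flavor-changing couplings for the FDM texture, and a pair of partial widths that turns it into Eq.~(\ref{main}).

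Section~II describes the model and gives its flavor-changing couplings in closed form. Section~III derives the rates, Sec.~IV compares them with experiment, and Sec.~V is a summary. The longer derivations are in the appendices.

\begin{table}
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}lll@{}}
\hline
LFV process & Present limit (90\% C.L.) & Future sensitivity\\
\hline
$\mu\to e\gamma$ & $1.5\times10^{-13}$~\cite{MEG} & $6\times10^{-14}$~\cite{MEGup}\\
$\mu\to3e$ & $1.0\times10^{-12}$~\cite{SINDRUM} & $10^{-16}$~\cite{Mu3e}\\
$K^+\to\pi^+\mu^+e^-$ & $1.3\times10^{-11}$~\cite{E865} & \\
$\tau\to3e$ & $2.7\times10^{-8}$~\cite{Belle} & $10^{-9}$--$10^{-10}$~\cite{BelleFut}\\
$\tau\to3\mu$ & $1.9\times10^{-8}$~\cite{BelleII} & $10^{-9}$--$10^{-10}$~\cite{BelleFut}\\
\hline
\end{tabular*}
\caption{Experimental status of the branching ratios discussed in this work.}
\label{tab1}
\end{table}

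\section{The flavor-dependent model\label{sec2}}

The FDM adds a gauged $U(1)_F$ to the SM. The three generations of left-handed doublets have the charge matrix $F={\rm diag}(1,-1,0)$, and the right-handed charged fermions have $-F$. There are three Higgs doublets $\Phi_{1,2,3}$ with charges $1,-1,0$, and a singlet $\chi$ with charge $2$. Their VEVs are $v_{1,2,3}/\sqrt2$ and $v_\chi/\sqrt2$, where $v_1^2+v_2^2+v_3^2=v^2=(246.22\;{\rm GeV})^2$ and $v_{1,2}<v_3$. The two right-handed neutrinos play no role below. Unless stated otherwise we follow Ref.~\cite{Peng} and take $v_1=v_2=vs_\beta/\sqrt2$ and $v_3=vc_\beta$, with $s_\beta,c_\beta,t_\beta$ the sine, cosine and tangent of $\beta$.

\subsection{The scalar sector}

Equation~(\ref{main}) needs no information on the scalar potential. This subsection is used only for the loop effects, and in it the potential is taken to be real.

The only terms that depend on the phases of the neutral fields are $\lambda_{10}(\Phi_3^\dagger\Phi_1)(\Phi_3^\dagger\Phi_2)+\kappa\,\Phi_1^\dagger\Phi_2\,\chi+{\rm h.c.}$ They give the CP-odd fields the mass terms
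\begin{equation}
V\supset-\frac{\lambda_{10}v_1v_2v_3^2}{4}\Big(\frac{A_1}{v_1}+\frac{A_2}{v_2}-\frac{2A_3}{v_3}\Big)^2
-\frac{\kappa v_1v_2v_\chi}{2\sqrt2}\Big(\frac{A_2}{v_2}-\frac{A_1}{v_1}+\frac{A_\chi}{v_\chi}\Big)^2 .
\end{equation}
For $v_1=v_2$ the two combinations are orthogonal, so there is an exact mass eigenstate
\begin{equation}
A=c_\beta\frac{A_1+A_2}{\sqrt2}-s_\beta A_3,\qquad m_A^2=-\lambda_{10}v^2 .
\end{equation}
The doublet containing $A$, which we call the light doublet, stays at the weak scale for any $v_\chi$. Such non-decoupling is familiar from models with a spontaneously broken $Z_2$ symmetry~\cite{Nebot}.

\subsection{The fermion masses and mixings}

The charged-lepton and down-quark mass matrices are taken to be Hermitian, as in Refs.~\cite{YZF2,Peng}:
\begin{equation}
M=\begin{pmatrix}0&m_{12}&m_{13}\\ m_{12}^*&0&m_{23}\\ m_{13}^*&m_{23}^*&m_{33}\end{pmatrix},\qquad
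U^\dagger MU={\rm diag}(\hat m_1,\hat m_2,\hat m_3).
\label{M}
\end{equation}
Here $|\hat m_i|=m_i$ are the physical masses, $m_1<m_2<m_3$, and the overall sign is chosen so that $\hat m_3>0$. We rotate both chiralities with $U$ and keep the signs of the eigenvalues. We write $a=|m_{12}|$, $b=|m_{13}|$, $c=|m_{23}|$ and $\phi=\arg(m_{12}m_{23}m_{13}^*)$.

The eigenvalues $\pm a$ of the upper $2\times2$ block interlace those of $M$. Hence
\begin{equation}
\hat m_1=\pm m_1,\qquad \hat m_2=-m_2,\qquad m_1\le a\le m_2 .
\label{inter}
\end{equation}
There are two branches, distinguished by the sign of $\det M=2abc\cos\phi-a^2m_{33}$. The formula that fixes $|m_{12}|$ in Refs.~\cite{YZF2,YangLi,Peng} is the positive root of $\det M=-m_1m_2m_{33}$. These works therefore use the branch
\begin{equation}
\det M<0,\qquad \hat m_1=+m_1 ,
\label{branch}
\end{equation}
and so do we, except where noted. We impose the three masses exactly rather than to leading order in $m_2/m_3$.

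The flavor structure of the new interactions is contained in
\begin{equation}
X=U^\dagger FU,\qquad w_i=U_{3i}^* .
\end{equation}
Let $(i,j,k)$ be a permutation of $(1,2,3)$ and $\Pi_i=(\hat m_i-\hat m_j)(\hat m_i-\hat m_k)$. Appendix~\ref{appA} shows that, on both branches and without approximation,
\begin{equation}
|w_i|^2=\frac{m_i^2-a^2}{\Pi_i},\qquad
X_{ii}=\frac{b^2-c^2}{\Pi_i},\qquad
|X_{ij}|^2=|w_k|^2+X_{ii}X_{jj}.
\label{exact}
\end{equation}
In particular $X_{22}=-\zeta X_{11}$, where $\zeta=(m_3-\hat m_1)/(m_3+m_2)$. Then $|X_{12}|^2+\zeta X_{11}^2=|w_3|^2$, and we can define an angle $\vartheta\in[0,\pi/2]$ by
\begin{equation}
|X_{12}|=|w_3|\sin\vartheta,\qquad |X_{11}|=\frac{|w_3|}{\sqrt\zeta}\cos\vartheta .
\label{theta}
\end{equation}
By Eq.~(\ref{inter}) the normalization is almost fixed,
\begin{equation}
\frac{m_3-m_2}{m_3-\hat m_1}\le|w_3|^2\le\frac{m_3+\hat m_1}{m_3+m_2}.
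\label{w3}
\end{equation}
The central fact, also derived in Appendix~\ref{appA}, is that $\vartheta$ cannot be small. On both branches
\begin{equation}
\sin\vartheta\ge\frac{|a^2+\hat m_1m_2|}{a\,(m_2+\hat m_1)},
\label{gen}
\end{equation}
with equality for real $M$. On the branch (\ref{branch}) we use $a^2+m_1m_2\ge2a\sqrt{m_1m_2}$ and obtain
\begin{equation}
\sin\vartheta\ge s_0\equiv\frac{2\sqrt{m_1m_2}}{m_1+m_2}.
\label{floor}
\end{equation}
This bound is attained by a real matrix with $a^2=m_1m_2$. Thus no choice of $m_{13}$ or of the phases removes the coupling between the first two generations.

The entries $m_{13},m_{23}$ come from $\Phi_{1,2}$ and the others from $\Phi_3$. With $P={\rm diag}(0,0,1)$, the former make up the matrix $PM+MP-2m_{33}P$. The pseudoscalar therefore couples to the leptons as $-(A/v)\bar\psi Ni\gamma_5\psi$, where
\begin{equation}
N_{ij}=\frac{\hat m_i+\hat m_j-2m_{33}}{s_\beta c_\beta}\,w_iw_j^*-t_\beta\hat m_i\delta_{ij}.
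\label{N}
\end{equation}
The other members of the light doublet couple through the same matrix.

We assume nothing about the up-quark mass matrix.\footnote{This freedom is needed. If both quark matrices had the form (\ref{M}), the triangle inequality for angles and Eq.~(\ref{w3}) would give $\arccos|V_{tb}|\ge\arccos|w_3^d|-\arccos|w_3^u|\ge0.07$, against the measured $0.042$. Here we used $m_s/m_b=0.0187$ and $m_c/m_t=0.0037$ at the common scale $M_Z$~\cite{HuangZhou}, whereas the fit of Ref.~\cite{YZF2} uses $m_c/m_t=0.0097$. The Fritzsch texture has the same well-known difficulty~\cite{FX}.}

\subsection{The gauge sector}

The new gauge field $B'$ couples to $g_F\mathcal F+g_{YF}Y$, where $\mathcal F$ is the $U(1)_F$ generator and $g_{YF}$ describes kinetic mixing. Let $Z_0$ be the SM combination of neutral gauge fields, which couples to $g_Z(T_3-s_W^2Q)$. We define
\begin{equation}
r=\frac{g_{YF}}{g_F},\quad \eta=\frac{v_1^2-v_2^2}{v^2},\quad
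\mathcal X=g_FB',\quad \mathcal Z=g_ZZ_0-(r+2\eta)\mathcal X .
\end{equation}
The neutral component of $\Phi_i$ couples to $-\mathcal Z/2+(\mathcal F_i-\eta)\mathcal X$. Since $\sum_iv_i^2(\mathcal F_i-\eta)=0$, the mass terms are diagonal in these variables:
\begin{equation}
\mathcal L\supset\frac{v^2}{8}\mathcal Z^2+\frac{\Lambda^2}{2}\mathcal X^2,\qquad
\Lambda^2=4v_\chi^2+v_1^2+v_2^2-\eta^2v^2 .
\end{equation}
The field $\mathcal Z$ couples to $T_3-s_W^2Q$, which conserves flavor. The field $\mathcal X$ couples to the current $J^\mu$ of the charge $\mathcal F+rc_W^2Q+2\eta(T_3-s_W^2Q)$. Far below $M_Z$ and $M_{Z'}$ the kinetic terms can be dropped. All flavor violation from $Z$ and $Z'$ exchange, including their mixing, is then contained in
\begin{equation}
\mathcal L_{\rm eff}=-\frac{\epsilon}{v^2}J^\mu J_\mu,\qquad
\epsilon=\frac{v^2}{2\Lambda^2}\simeq\frac{v^2}{8v_\chi^2}.
\label{Leff}
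\end{equation}
The overall strength does not depend on $g_F$. For the charged leptons,
\begin{equation}
J^\mu\supset\bar\psi\gamma^\mu\Big[\rho+\Big(X-\frac\eta2\Big)(P_L-P_R)\Big]\psi,\qquad
\rho=-rc_W^2+\eta\Big(2s_W^2-\frac12\Big).
\label{J}
\end{equation}
On the branch (\ref{branch}) all masses become positive after $\psi_{2R}\to-\psi_{2R}$. The physical $e$--$\mu$ and $d$--$s$ currents are therefore pure vector currents.

\section{Lepton flavor violation and $(g-2)_\mu$ in the FDM\label{sec3}}

Subsections A and B give the leading dipole terms. They are estimates, and Eq.~(\ref{main}) does not rely on them. The lower bounds are derived in subsections C and D.

\subsection{$(g-2)_\mu$}

We write the dipole interaction as $\frac e2\bar\psi_i\mathcal D_{ij}\sigma^{\mu\nu}\psi_jF_{\mu\nu}$, with the sign fixed by $\Delta a_\mu=2\hat m_2\mathcal D_{22}$. The pseudoscalar contributes through a chirally enhanced $\tau$ loop and through a two-loop Barr--Zee diagram with a top quark~\cite{BZ}. The latter is not included in Ref.~\cite{Peng}. Inserting Eq.~(\ref{N}) and the top coupling $-t_\beta m_t$ into the standard expressions~\cite{HKZ,Ilisie} gives, for $i,j\le2$,
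\begin{align}
\mathcal D^A_{ij}&=-\frac{m_\tau N_{i3}N_{3j}}{16\pi^2v^2m_A^2}\Big(\ln\frac{m_A^2}{m_\tau^2}-\frac32\Big)
+\frac{\alpha\,t_\beta N_{ij}}{6\pi^3v^2}\,G\Big(\frac{m_t^2}{m_A^2}\Big),\label{DA}\\
G(z)&=\frac z2\int_0^1\frac{dx}{x(1-x)-z}\ln\frac{x(1-x)}{z},\qquad G(1/4)=\ln2 .\nonumber
\end{align}
Neither term decreases with $v_\chi$.

\subsection{Rare decay $\mu\to e\gamma$}

The width is $\Gamma(\mu\to e\gamma)=\frac12\alpha m_\mu^3|\mathcal D_{12}|^2$. By Eq.~(\ref{N}), each term in Eq.~(\ref{DA}) has the form $\mathcal D_0\hat m_i\delta_{ij}+\mathcal D_1w_iw_j^*$, up to relative corrections of order $m_\mu/m_\tau$. The same holds for the corresponding diagrams with the other members of the light doublet. The part $\Delta a_\mu^F$ of the MDM that is proportional to $\mathcal D_1$ is then fixed by the decay rate,
\begin{equation}
|\Delta a_\mu^F|\simeq\left[\zeta\,\frac{m_\mu^2-a^2}{a^2-m_e^2}\,
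\frac{8\,\Gamma(\mu\to e\gamma)}{\alpha m_\mu}\right]^{1/2},
\label{corr}
\end{equation}
unless different diagrams nearly cancel. Relations of this type for rank-one dipole matrices are discussed in Ref.~\cite{CHS}.

\subsection{Rare decays $l_j^-\to l_i^-l_i^-l_i^+$}

After Fierz rearrangement, the general effective Lagrangian for $\mu\to3e$ is
\begin{align}
\mathcal L=-\frac{2}{v^2}\Big\{&C_{LL}(\bar e_L\gamma^\mu\mu_L)(\bar e_L\gamma_\mu e_L)
+C_{LR}(\bar e_L\gamma^\mu\mu_L)(\bar e_R\gamma_\mu e_R)\nonumber\\
&+S_L(\bar e_L\mu_R)(\bar e_Le_R)+\frac{m_\mu}{e}d_L\,\bar e_L\sigma^{\mu\nu}\mu_RF_{\mu\nu}
+(L\leftrightarrow R)\Big\}+{\rm h.c.}
\end{align}
The rates are given in Eqs.~(4) and (30) of Ref.~\cite{OOS}. After completing the squares they read
\begin{align}
{\rm Br}(\mu\to3e)&=2|C_{LL}+4d_L|^2+|C_{LR}+4d_L|^2+\frac{|S_L|^2}{8}
+16(2\ell-3)|d_L|^2+(L\leftrightarrow R),\label{OOS}\\
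{\rm Br}(\mu\to e\gamma)&=\frac{96\pi}{\alpha}\big(|d_L|^2+|d_R|^2\big),
\end{align}
where $\ell=\ln(m_\mu^2/m_e^2)-11/4=7.91$.

A scalar vertex joins a left-handed and a right-handed field. Tree-level scalar exchange thus contributes to $S_{L,R}$, $C_{LR}$ and $C_{RL}$, but never to $C_{LL}$ or $C_{RR}$. These two come from Eq.~(\ref{Leff}) alone. For $\eta=0$,
\begin{equation}
C_{LL}=\epsilon X_{12}(X_{11}+\rho),\qquad C_{RR}=\epsilon X_{12}(X_{11}-\rho),
\label{CLL}
\end{equation}
up to a sign of $C_{RR}$ from $\mu_R\to-\mu_R$ that does not matter below. Hence
\begin{equation}
B_0\equiv2|C_{LL}|^2+2|C_{RR}|^2=4\epsilon^2|X_{12}|^2(X_{11}^2+\rho^2)
\ge\epsilon^2\,\frac{|w_3|^4}{\zeta}\sin^22\vartheta .
\label{B0}
\end{equation}
Kinetic mixing can only increase $B_0$. All terms in Eq.~(\ref{OOS}) are non-negative, so ${\rm Br}(\mu\to3e)\ge B_0$ at tree level.

Loop-induced dipoles hardly change this. We keep the first and last terms in Eq.~(\ref{OOS}), and either apply the triangle inequality or minimize over $d_{L,R}$. This gives
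\begin{align}
\sqrt{{\rm Br}(\mu\to3e)}&\ge\sqrt{B_0}-\sqrt{\frac{\alpha}{3\pi}{\rm Br}(\mu\to e\gamma)},\label{dip1}\\
{\rm Br}(\mu\to3e)&\ge\frac{2\ell-3}{2\ell-1}B_0=0.865\,B_0 .\label{dip2}
\end{align}
Both hold for dipoles of any size and origin. Appendix~\ref{appB} shows that the leading non-dipole photon penguin of the light doublet interferes constructively with Eq.~(\ref{CLL}).

For $\tau$ decays we neglect the final lepton masses and write $B_\tau={\rm Br}(\tau\to e\nu\bar\nu)=0.178$. The gauge-boson contribution to $\tau\to3l_i$ is bounded from above by the muon decay:
\begin{equation}
{\rm Br}^{\rm gauge}(\tau\to3l_i)=6B_\tau\epsilon^2|X_{i3}|^2(X_{ii}^2+\rho^2)
\le\frac32B_\tau\,\frac{1-|w_3|^2}{|w_3|^2s_0^2}\,B_0 .
\label{tauup}
\end{equation}
Here we used Eq.~(\ref{floor}), $|X_{22}|\le|X_{11}|$ and $|X_{i3}|^2\le(X^2)_{33}=1-|w_3|^2$.

There is also a lower bound, valid on both branches. Let $\xi_i=X_{i3}$ for $i=1,2$, let $\hat X$ be the upper $2\times2$ block of $X$, and let $H=\rho\pm\hat X$. The purely left-handed or right-handed amplitude for $\tau\to l_il_j\bar l_k$ is $\pm\epsilon(\xi_iH_{jk}+\xi_jH_{ik})$. Half the sum of its squared moduli over $i,j,k$ equals $\epsilon^2(|\xi|^2{\rm tr}H^2+|H\xi|^2)$. Equation~(\ref{exact}) gives ${\rm tr}\hat X^2\ge2|\det\hat X|=2|w_3|^2$. Moreover $|\xi|^2=1-|w_3|^2-X_{33}^2$ and $|X_{33}|\le1-|w_3|^2$. The six modes together thus obey
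\begin{equation}
\sum{\rm Br}(\tau\to l_il_j\bar l_k)\ge2B_\tau\epsilon^2|\xi|^2\,{\rm tr}\hat X^2
\ge4B_\tau\epsilon^2|w_3|^4\big(1-|w_3|^2\big).
\label{taulow}
\end{equation}

\subsection{Rare decay $K^+\to\pi^+\mu^+e^-$}

The bound (\ref{B0}) vanishes at $\vartheta=\pi/2$, where $X_{11}=0$. There the $e$--$\mu$ coupling is maximal, so we need a process that does not involve $X_{11}$. Equation~(\ref{Leff}) contains
\begin{equation}
\mathcal L=-\frac{2\epsilon}{v^2}X^d_{21}X^e_{12}\,(\bar s\gamma^\mu d)(\bar e\gamma_\mu\mu),
\label{LK}
\end{equation}
where the superscripts label the down quarks and the charged leptons. A vector quark current does not annihilate a kaon, so this operator does not give $K_L\to\mu e$. It does give $K^+\to\pi^+\mu^+e^-$.

In its rest frame the lepton pair has angular momentum $J=0$ or $J=1$, and the two do not interfere in the total width. A neutral scalar produces only $J=0$. The $J=1$ width is therefore a lower bound on the tree-level width for any scalar sector.

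For $m_e=0$ the two lepton chiralities in Eq.~(\ref{LK}) add incoherently. By isospin, each has the same form as the $K^0_{\mu3}$ amplitude~\cite{Flavianet}, with $V_{us}$ replaced by $2\epsilon X^d_{21}X^e_{12}$. The $J=1$ part is the term containing the form factor $f_+$, so
\begin{align}
\Gamma(K^+\to\pi^+\mu^+e^-)&\ge\frac{G_F^2m_K^5}{24\pi^3}f_+(0)^2\,
I\Big(\frac{m_\mu^2}{m_K^2}\Big)\,\epsilon^2|X^d_{12}|^2|X^e_{12}|^2,\label{K}\\
I(u)&=\int_u^{x_-}dx\,\big[(x_--x)(x_+-x)\big]^{3/2}
\Big(1-\frac ux\Big)^2\Big(1+\frac{u}{2x}\Big)\frac{f_+(q^2)^2}{f_+(0)^2},\label{I}
\end{align}
where $x=q^2/m_K^2$ and $x_\pm=(1\pm m_\pi/m_K)^2$.

The same quark current couples to the neutrinos through $X^e$. This matrix is traceless and has ${\rm tr}(X^e)^2=2$. It does not interfere with a lepton-universal amplitude, and it adds
\begin{equation}
\Delta\Gamma(K^+\to\pi^+\nu\bar\nu)=\frac{G_F^2m_K^5}{24\pi^3}f_+(0)^2\,I(0)\,\epsilon^2|X^d_{12}|^2
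\label{Knu}
\end{equation}
for any charged-lepton mass matrix.

\section{Numerical analyses\label{sec4}}

All numbers below follow by substitution into the formulas above, and no parameter scan is involved. We use $m_e=0.511$ MeV, $m_\mu=105.658$ MeV, $m_\tau=1776.9$ MeV and $\Gamma_\mu=2.996\times10^{-19}$ GeV. For the hadrons we use $m_K=493.68$ MeV, $m_\pi=139.57$ MeV, $\Gamma_{K^+}=5.317\times10^{-17}$ GeV, $f_+(0)=0.97$, $m_s/m_d=20$ and $m_s/m_b<0.02$~\cite{PDG,FLAG}. Equations~(\ref{w3}) and (\ref{floor}) then give
\begin{align}
\text{leptons:}\quad& s_0^2=0.01916,\quad |w_3|^2\ge0.9408,\quad \zeta=0.9436,\quad |X^e_{12}|\ge0.134,\nonumber\\
\text{down quarks:}\quad& s_0^2=0.1814,\quad |w_3|^2\ge0.98,\quad |X^d_{12}|^2\ge0.177 .
\end{align}
The strength of the interaction is $\epsilon^2=2.24\times10^{-11}(40\;{\rm TeV}/v_\chi)^4$. From here on, $\vartheta$ and $s_0$ refer to the leptons.

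As an illustration we use the benchmark of Ref.~\cite{Peng}. It has $v_\chi=8.7$ TeV, $v_1=120$ GeV, $\lambda_{10}=-2$ and $r=0.5$, with $b=40$ MeV and $\phi=3\pi/4$ for the leptons. Matching the polynomial (\ref{poly}) to the lepton masses gives $m_{33}=1671.8$ MeV, $c=430.4$ MeV and $a=3.23$ MeV. It follows that
\begin{equation}
X_{11}=0.974,\quad |X_{12}|^2=0.0491,\quad |w_1w_2|=1.73\times10^{-3},\quad m_A=348\;{\rm GeV}.
\label{bench}
\end{equation}

\subsection{Muon MDM and $\mu\to e\gamma$}

At the benchmark, Eq.~(\ref{DA}) gives $\Delta a_\mu\simeq3\times10^{-11}$, far below the present uncertainty of about $6\times10^{-10}$~\cite{WP}. In $\mathcal D_{12}^A$ the two-loop term is about twenty times the one-loop term. By itself it corresponds to ${\rm Br}(\mu\to e\gamma)\simeq4\times10^{-10}$, so a one-loop calculation of this decay is not adequate there. Other two-loop diagrams can cancel this term, and we derive no exclusion from it.

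Equation~(\ref{corr}) and the MEG II limit give $|\Delta a_\mu^F|\lesssim10^{-11}$ for $a>1.1\,m_e$. Barring cancellations, $\mu\to e\gamma$ thus constrains the new Yukawa couplings much more strongly than the MDM does.

\subsection{Branching ratios for LFV processes}

At the benchmark $\epsilon=1.0\times10^{-4}$ and $\rho=-0.385$, so Eqs.~(\ref{B0}) and (\ref{bench}) give $B_0=2.2\times10^{-9}$. This is two thousand times the SINDRUM limit. The analysis of Ref.~\cite{Peng} contains penguin and box diagrams but not this tree-level term.

No other choice of the flavor parameters repairs this. Equations~(\ref{B0}) and (\ref{K}), with the integral from Appendix~\ref{appC}, give
\begin{align}
B_0&\ge0.938\,\epsilon^2\sin^22\vartheta,\\
{\rm Br}(K^+\to\pi^+\mu^+e^-)&\ge94.8\times0.060\times0.177\,\epsilon^2|X^e_{12}|^2
\ge0.947\,\epsilon^2\sin^2\vartheta .\label{Knum}
\end{align}
We know that $\sin\vartheta\ge s_0$, and we distinguish two cases.

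(i) If $\cos\vartheta\ge s_0$, then $\sin^22\vartheta\ge4s_0^2(1-s_0^2)>0.0751$, and
\begin{equation}
{\rm Br}(\mu\to3e)\ge B_0\ge1.57\times10^{-12}\left(\frac{40\;{\rm TeV}}{v_\chi}\right)^4 .
\label{case1}
\end{equation}

(ii) If $\cos\vartheta<s_0$, then $\sin^2\vartheta>0.9808$, and
\begin{equation}
{\rm Br}(K^+\to\pi^+\mu^+e^-)\ge2.08\times10^{-11}\left(\frac{40\;{\rm TeV}}{v_\chi}\right)^4 .
\label{case2}
\end{equation}
The right-hand sides equal the experimental limits at $v_\chi=44.8$ TeV and $45.0$ TeV respectively. This establishes Eq.~(\ref{main}). By Eq.~(\ref{dip1}), any dipole allowed by MEG II lowers the first value by less than $0.3$ TeV. We conclude that
\begin{equation}
v_\chi>44\;{\rm TeV},\qquad \frac{M_{Z'}}{g_F}\simeq2v_\chi>88\;{\rm TeV}.
\label{result}
\end{equation}
The bound used in Ref.~\cite{Peng} is $M_{Z'}/g_F>6$ TeV. The ranges of $v_\chi$ in Refs.~\cite{YZF2,Cao,Peng} all lie below Eq.~(\ref{result}).

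This is close to the best bound that gauge exchange in these two decays can give. For $\rho=0$ and real matrices with $a^2=m_1m_2$, the full gauge contribution to $\mu\to3e$ is $\frac32B_0=0.107\,\epsilon^2$, and it satisfies the limit at $v_\chi=50$ TeV. The gauge contribution to the kaon decay is then far below its limit.

Case (i) involves no assumption about the quarks, and it covers most of the parameter space. By Eq.~(\ref{cos}), case (ii) requires $|b^2-c^2|<2m_\tau\sqrt{m_em_\mu}$. Since $a^2+b^2+c^2=0.1869\;{\rm GeV}^2$, it can occur only for
\begin{equation}
0.27\;{\rm GeV}<|m_{e,13}|<0.33\;{\rm GeV}.
\end{equation}
Outside this window, Eqs.~(\ref{dip2}) and (\ref{case1}) give ${\rm Br}(\mu\to3e)>10^{-16}$ for every $v_\chi<430$ TeV. Mu3e will then either observe the decay or exclude this whole range.

The $\tau$ decays are much less promising. Equation~(\ref{tauup}) gives ${\rm Br}^{\rm gauge}(\tau\to3l_i)\le0.88\,B_0<10^{-12}$. A signal in $\tau\to3e$ or $\tau\to3\mu$ at the sensitivities of Table~\ref{tab1} could not be due to the gauge bosons.

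The neutrino mode provides an independent check. Equation~(\ref{Knu}) adds at least $5.6\times10^{-11}(40\;{\rm TeV}/v_\chi)^4$ to ${\rm Br}(K^+\to\pi^+\nu\bar\nu)$. NA62 measures $(9.6^{+1.9}_{-1.8})\times10^{-11}$~\cite{NA62} and the SM predicts $(8.6\pm0.4)\times10^{-11}$~\cite{BV}, which leaves room for about $4\times10^{-11}$. If the loop amplitude keeps its SM value, this requires $v_\chi\gtrsim43$ TeV.

The assumption $v_1=v_2$ can be dropped at little cost. The condition $v_{1,2}<v_3$ implies $|\eta|<1/2$, and $X_{11}$ in Eq.~(\ref{CLL}) is replaced by $X_{11}-\eta/2$. For $\cos\vartheta\ge1/2$ this gives
\begin{equation}
B_0\ge4\times0.9408\,\epsilon^2\sin^2\vartheta\,\Big(0.998\cos\vartheta-\frac14\Big)^2\ge0.039\,\epsilon^2 .
\end{equation}
The middle expression is log-concave in $\cos\vartheta$, so its minimum is at an endpoint, and the smaller value is at $\sin\vartheta=s_0$. For $\cos\vartheta<1/2$, Eq.~(\ref{Knum}) exceeds $0.71\,\epsilon^2$. Thus $v_\chi>38$ TeV for all $v_{1,2}<v_3$.

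These bounds have the following limitations.
\begin{itemize}
\item They are leading-order results. We include the dipole and leading penguin loops only as described above, and we do not include renormalization-group running. We use the published limits without correcting the acceptance for the decay distribution. The exclusion of $v_\chi\le40$ TeV survives a reduction of the amplitudes by up to 19\%. Raising $m_s/m_d$ to 22 leaves Eq.~(\ref{result}) intact.
\item They apply to Hermitian matrices on the branch (\ref{branch}). On the branch $\det M>0$, Eq.~(\ref{gen}) allows $X_{12}=0$, but only at $a^2=m_1m_2$. Even there LFV persists, since Eq.~(\ref{taulow}) gives $\sum{\rm Br}(\tau\to l_il_j\bar l_k)\ge3\times10^{-9}(5\;{\rm TeV}/v_\chi)^4$.
\item They do not use $K^0$--$\bar K^0$ mixing. It is more restrictive at generic points, but gauge and scalar exchange enter the same amplitude there and can cancel.
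\end{itemize}

\section{Summary\label{sec5}}

We have solved the mass matrices of the FDM exactly and derived lower bounds on its LFV rates. On the branch used in the literature, the ratios $m_e/m_\mu$ and $m_d/m_s$ alone enforce sizable flavor-changing $Z'$ couplings. The equal-chirality part of $\mu\to3e$ and the $J=1$ part of $K^+\to\pi^+\mu^+e^-$ receive no tree-level scalar contribution, and they cannot both be small. Present data therefore require $v_\chi>44$ TeV at leading order, which excludes the parameter ranges of Refs.~\cite{YZF2,Cao,Peng}. Unless $e$--$\mu$ mixing is nearly maximal, Mu3e will test the model up to $v_\chi=430$ TeV. The gauge-induced decays $\tau\to3e$ and $\tau\to3\mu$ are too rare to be seen.

\appendix

\section{The flavor-changing couplings\label{appA}}

The adjugate of $\hat m_i-M$ is $\Pi_i$ times the projector on the $i$th eigenvector. Its diagonal entries give the eigenvector--eigenvalue identity~\cite{DPTZ}, which for Eq.~(\ref{M}) reads
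\begin{align}
\Pi_i|U_{1i}|^2&=\hat m_i(\hat m_i-m_{33})-c^2,\nonumber\\
\Pi_i|U_{2i}|^2&=\hat m_i(\hat m_i-m_{33})-b^2,\qquad
\Pi_i|U_{3i}|^2=m_i^2-a^2 .
\end{align}
Since $X_{ii}=|U_{1i}|^2-|U_{2i}|^2$, the first two relations in Eq.~(\ref{exact}) follow. The matrix $X$ has eigenvalues $1,-1,0$ and null vector $w$. Hence $X^2=1-ww^\dagger$ and ${\rm adj}\,X=-ww^\dagger$. The $kk$ entry of the last equation is $X_{ii}X_{jj}-|X_{ij}|^2=-|w_k|^2$, which is the third relation.

Inserting Eq.~(\ref{exact}) into Eq.~(\ref{theta}) gives
\begin{equation}
\cos^2\vartheta=\frac{(b^2-c^2)^2}{(m_2+\hat m_1)^2(m_3^2-a^2)}.
\label{cos}
\end{equation}
To bound the numerator we use the characteristic polynomial
\begin{equation}
p(t)=\prod_i(t-\hat m_i)=(t^2-a^2)(t-m_{33})-t(b^2+c^2)-2abc\cos\phi .
\label{poly}
\end{equation}
Evaluating $-p(a)p(-a)$ from both expressions, we find
\begin{equation}
(a^2-m_1^2)(m_2^2-a^2)(m_3^2-a^2)=a^2\big[(b^2-c^2)^2+4b^2c^2\sin^2\phi\big].
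\end{equation}
We drop the last term and substitute into Eq.~(\ref{cos}):
\begin{equation}
\sin^2\vartheta\ge1-\frac{(a^2-m_1^2)(m_2^2-a^2)}{a^2(m_2+\hat m_1)^2}
=\frac{(a^2+\hat m_1m_2)^2}{a^2(m_2+\hat m_1)^2}.
\end{equation}
This is Eq.~(\ref{gen}), and equality holds for real $M$.

A real $M$ with the given eigenvalues exists for every $a\in[m_1,m_2]$. Take $m_{12}=a$ and $m_{33}=\sum_i\hat m_i$, and solve $(m_{13}\pm m_{23})^2=\mp p(\pm a)/a$, where both right-hand sides are non-negative. The characteristic polynomial of this matrix agrees with $p$ at $t=\pm a$ and in its two leading coefficients, so it equals $p$. The bound (\ref{floor}) is therefore sharp.

\section{The sign of the photon penguin\label{appB}}

For small $v_1$ the Yukawa couplings are large, and a photon penguin could compete with Eq.~(\ref{CLL}). Consider a neutral scalar of mass $m_\varphi\gg m_\tau$ whose flavor-changing couplings are $o_\varphi N/v$, with a real mixing factor $o_\varphi$. For either CP parity, its exchange and a Fierz transformation give
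\begin{equation}
\mathcal L\supset-\frac{o_\varphi^2N_{13}N_{32}}{2v^2m_\varphi^2}
(\bar e_L\gamma^\mu\mu_L)(\bar\tau_R\gamma_\mu\tau_R)+(L\leftrightarrow R).
\end{equation}
Closing the $\tau$ line on a photon converts $\bar\tau_{L,R}\gamma_\mu\tau_{L,R}$ into $-\frac{\alpha}{6\pi}\ln(m_\varphi^2/m_\tau^2)\,\bar e\gamma_\mu e$ at leading logarithmic order. Both coefficients in Eq.~(\ref{CLL}) are thus shifted by
\begin{equation}
\delta C=-\frac{\alpha N_{13}N_{32}}{24\pi}\sum_\varphi\frac{o_\varphi^2}{m_\varphi^2}
\ln\frac{m_\varphi^2}{m_\tau^2}\equiv-K\,w_1w_2^* .
\end{equation}
Here $K>0$, because $\hat m_i+\hat m_3-2m_{33}$ is negative for both $i=1$ and $i=2$. The interference term in $B_0$ is $-8\epsilon KX_{11}{\rm Re}(w_1^*X_{12}w_2)$. From $Xw=0$, $X_{22}=-\zeta X_{11}$ and ${\rm tr}X=0$ we have
\begin{align}
2\,{\rm Re}(w_1^*X_{12}w_2)&=X_{33}|w_3|^2-X_{11}|w_1|^2-X_{22}|w_2|^2\nonumber\\
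&=-X_{11}\big(1-\zeta-|w_2|^2+\zeta|w_1|^2\big).
\end{align}
On the branch (\ref{branch}), $|w_2|^2\le(m_2-m_1)/(m_2+m_3)<1-\zeta$, so the bracket is positive. The interference is non-negative, and this penguin can only raise $B_0$.

\section{The phase-space integrals\label{appC}}

The vector form factor is well described by the $K^*(892)$ pole~\cite{Flavianet}, which gives $f_+(q^2)/f_+(0)\ge1+0.3x$. We use this linear function in Eq.~(\ref{I}), with $x_-=0.5145$, $x_+=1.6454$ and $m_\mu^2/m_K^2=0.0458$. The integrand takes the following values.
\begin{center}
\small
\begin{tabular}{c|ccccccccccc}
\hline
$x$&0&0.05&0.10&0.15&0.20&0.25&0.30&0.35&0.40&0.45&0.50\\
\hline
$u=0$&0.779&0.657&0.544&0.439&0.344&0.259&0.184&0.120&0.068&0.028&0.003\\
$u=0.0458$&--&0.007&0.196&0.244&0.228&0.189&0.142&0.097&0.056&0.023&0.002\\
\hline
\end{tabular}
\end{center}
Simpson's rule gives $I(0)=0.151$ and $I(0.0458)=0.060$. The prefactor in Eqs.~(\ref{K}) and (\ref{Knu}) is $G_F^2m_K^5f_+(0)^2/(24\pi^3)=94.8\,\Gamma_{K^+}$.

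\end{document}
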